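\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{$2$-isogenies of the Ap\'ery-Fermi pencil and Vinberg's diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertin and Lecacheux classified the elliptic fibrations with a $2$-torsion
section on a generic $K3$ surface of the Ap\'ery-Fermi pencil and identified
the $2$-isogenous surfaces. We give a short proof of their theorem, entirely
by hand. The fibrations correspond to the reduced solutions of
$mn-x_1^2-\dots-x_8^2=6$. The isogenous surface is a Kummer surface unless
$m$ and $n$ are even and the $x_j$ are integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y_k$ be the $K3$ surface birational to the member
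\[
X+\frac1X+Y+\frac1Y+Z+\frac1Z=k,\qquad k=s+\frac1s\neq\pm2,\pm6,
\]
of the Ap\'ery-Fermi pencil. We call $Y_k$ generic when its Picard number is
$19$. By Peters and Stienstra \cite{PS}, its transcendental lattice is then
$T=U\oplus\langle12\rangle$, where $U$ is the hyperbolic plane.

By Morrison \cite{M}, $Y_k$ has a Shioda-Inose structure. The associated
Kummer surface $K_k$ has transcendental lattice Hodge isometric to $T(2)$.
For a symplectic involution $i$, we write $Y_k/i$ for the minimal resolution
of the quotient. One calls $i$ a Morrison-Nikulin involution if $Y_k/i$ is a
Kummer surface and the quotient map identifies $T(2)$ with its transcendental
lattice. The translation by a $2$-torsion section of an elliptic fibration is
a symplectic involution, named after van Geemen and Sarti \cite{GS}.

Elliptic fibrations always have a section in this paper. The frame of a
fibration is the orthogonal complement, in the N\'eron-Severi lattice, of the
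fiber and the zero section. We prove the main theorem of Bertin and Lecacheux
\cite[Theorem 1.1]{BL} in the following form.

\begin{theorem}\label{main}
Let $Y_k$ be generic.
\begin{enumerate}
\item Let $i$ be a van Geemen-Sarti involution of $Y_k$, or any symplectic
involution. Either $i$ is a Morrison-Nikulin involution and $Y_k/i=K_k$, or
$Y_k/i$ is a $K3$ surface $S_k$ independent of $i$, with
\begin{align*}
T_{S_k}&=\langle-2\rangle\oplus\langle2\rangle\oplus\langle6\rangle,\\
NS(S_k)&=U\oplus E_8(-1)\oplus E_7(-1)\oplus\langle-2\rangle
\oplus\langle-6\rangle .
\end{align*}
The surface $S_k$ is not a Kummer surface.
\item The surface $S_k$ is the Hessian $K3$ surface of a cubic surface with
three nodes, and the general such cubic occurs as $k$ varies.
\item Every elliptic fibration of $S_k$ is the Jacobian of a genus one
fibration without section on $K_k$.
\item The elliptic fibrations of $Y_k$ with a $2$-torsion section have exactly
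$12$ frames up to isometry. The involution is Morrison-Nikulin for $7$ of
them and has quotient $S_k$ for the other $5$. Under $\mathrm{Aut}(Y_k)$ these
fibrations form $14$ orbits, of which $9$ give Morrison-Nikulin involutions.
\end{enumerate}
\end{theorem}

In \cite{BL} the numbers $12$ and $7$ are stated ``up to automorphisms''. The
classification made there is by frames, that is, up to automorphisms of the
lattice $NS(Y_k)$. Festi and Veniani \cite{FV} refined it, by computer, to a
count up to automorphisms of the surface. Part (4) settles both readings.

The proof in \cite{BL} lists all $27$ frames with the help of the Niemeier
lattices. It then computes Weierstrass equations and Mordell-Weil generators,
and links the isogenous fibrations by neighbor steps. We use instead the
summand $U$ of $T$ to turn a fibration into a single vector of the even
unimodular lattice of signature $(1,17)$. The existence of $2$-torsion becomes
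a linear condition on this vector, and the quotient is decided by a parity.

The simple roots of that lattice were found by Vinberg \cite{V}. Their linear
relation is used by Alexeev, Brunyate and Engel \cite{ABE} for degenerations
of elliptic $K3$ surfaces. Reading root lattices and their primitive closures
from the diagram is a known device, used there and for heterotic strings on a
circle \cite{F}. Lemma \ref{quot} rests on a formula of Nikulin \cite{N3}. The
use of overlattices for Jacobians goes back to Mukai and Keum \cite{K}. The
modular fibration of Section \ref{hess} is taken from \cite{BL}, but no result
of that paper is assumed. Its second theorem, on the singular member $Y_2$, is
not considered here.

The following general facts will be used freely.
\begin{itemize}
\item[(a)] \cite{H} Two $K3$ surfaces with Hodge isometric $H^2$ are
isomorphic. A Hodge isometry sending some ample class to an ample class comes
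from a unique isomorphism. A transcendental lattice of odd rank has no Hodge
isometry other than $\pm1$.
\item[(b)] \cite[Theorem 1.14.4]{N1} An even lattice of rank $r$ and signature
$(t_+,t_-)$ has, up to isometry, a unique primitive embedding in an even
unimodular lattice of signature $(l_+,l_-)$ if $t_\pm<l_\pm$ and
$2r+2\le l_++l_-$. Hence, by (a), a $K3$ surface of Picard number $19$ is
determined by the Hodge isometry class of its transcendental lattice.
\item[(c)] \cite{SS} Let $\pi$ be an elliptic fibration of a $K3$ surface, with
fiber $F$, zero section $O$ and frame $W$. The fiber components not meeting
$O$ form a basis of the root system of $W$. If $R$ is their span, the
Mordell-Weil group is $W/R$. A divisor of positive degree on all fiber
components becomes ample after adding a large multiple of $F$.
\item[(d)] \cite[proof of Corollary 2.6]{FV} Every sublattice $U$ of the
N\'eron-Severi lattice is sent to $U_\pi=\langle F,O\rangle$, for some $\pi$,
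by a product of reflections in algebraic $(-2)$-classes.
\end{itemize}

Section 2 lists the fibrations with a $2$-torsion section. Section 3 computes
the transcendental lattices of the quotients. Theorem \ref{main} is proved in
Section 4.

\section{Elliptic fibrations of the family}

From now on $Y_k$ is generic and $H=H^2(Y_k,\Z)$. We fix a decomposition
\[
T=U_0\oplus\Z v,\qquad U_0\simeq U,\quad v^2=12 .
\]

\subsection{Fibrations and vectors of square $12$}

Let $L$ be the even unimodular lattice of signature $(1,17)$. For an elliptic
fibration $\pi$ we have
\[
H=U_0\oplus U_\pi\oplus L_\pi,\qquad L_\pi\simeq L,\qquad v\in L_\pi,
\]
and the frame of $\pi$ is the orthogonal complement of $v$ in $L_\pi$.

\begin{proposition}\label{bij}
The map $\pi\mapsto(L_\pi,v)$ induces a bijection between the
$\mathrm{Aut}(Y_k)$-orbits of elliptic fibrations and the
$\mathrm O(L)$-orbits of vectors of square $12$ in $L$.
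\end{proposition}

\begin{proof}
Automorphisms act on $T$ by $\pm1$, and a change of zero section is realised
by a translation. So the map is well defined.

Suppose $(L_\pi,v)\simeq(L_{\pi'},v)$. After composing with an element of the
Weyl group of the frame, the isometry matches the two bases of roots given by
(c). Extend it to $H$ by the identity on $U_0$ and by $F\mapsto F'$,
$O\mapsto O'$. The extension fixes $T$ pointwise and matches the fiber
components of $\pi$ and $\pi'$. By (c) it sends some ample class to an ample
class, so it comes from an automorphism.

Finally, a vector $v'\in L$ of square $12$ is primitive because $L$ is even.
By (b) there is an isometry $U\oplus L\to U_0^\perp$ sending $v'$ to $v$. The
image of $U$ is orthogonal to $T$, so it lies in $NS(Y_k)$. By (d) we may
assume that it is some $U_\pi$, and then $(L_\pi,v)\simeq(L,v')$.
\end{proof}

\subsection{Vinberg's diagram}

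Let $\Gamma_{16}$ be the lattice of vectors in $\Z^{16}\cup(\Z+\frac12)^{16}$
with even coordinate sum. Write the elements of $L=U\oplus\Gamma_{16}(-1)$ as
$(m,n;z)$, with
\[
(m,n;z)\cdot(m',n';z')=mn'+m'n-\sum z_jz'_j .
\]
With $e_j$ the standard basis of $\Q^{16}$, put
\begin{gather*}
a_j=(0,0;e_{j+1}-e_j)\quad(1\le j\le15),\qquad
b=(1,0;e_1+e_2),\qquad c=(-1,1;0),\\
b'=(0,0;-e_{15}-e_{16}),\qquad c'=(1,1;\tfrac12,\dots,\tfrac12).
\end{gather*}
These $19$ roots generate $L$. Their diagram is
\[
\begin{array}{ccccccccccccccccc}
 & & & &a_1& & & & & & & &a_{15}& & & & \\
 & & & &|  & & & & & & & &|     & & & & \\
c&-&b&-&a_2&-&a_3&-&\cdots&-&a_{13}&-&a_{14}&-&b'&-&c'
\end{array}
\]
and, since $L$ has rank $18$, their relations are the multiples of
\begin{equation}\label{rel}
2c+4b+3a_1+\sum_{j=2}^{14}(8-j)a_j-3a_{15}-4b'-2c'=0 .
\end{equation}

Vinberg's theorem (\cite{V}, see also \cite[Chapter 27]{CS}) says that the
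simple roots of $L$ have this diagram. Sending our roots to his defines an
isometric embedding $L\to L$, which is onto by unimodularity. So ours are
simple roots too. Let $\mathcal C$ be the chamber of vectors having
nonnegative product with all of them. The group $\mathrm O(L)$ is generated by
$-1$, the reflections and the flip of the diagram. Thus every orbit of vectors
of square $12$ has a representative in $\mathcal C$, unique up to the flip.

Given $\pi$, we identify $L_\pi$ with $L$ so that $v\in\mathcal C$. As for any
point of a chamber, the set $J$ of simple roots orthogonal to $v$ is a basis
of the root system of $W=v^\perp$.

\begin{lemma}\label{tors}
The torsion subgroup of the Mordell-Weil group of $\pi$ is cyclic. Its order
is the gcd of the coefficients in \eqref{rel} of the roots outside $J$. In
particular $\pi$ has a $2$-torsion section, necessarily unique, if and only if
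$v$ is orthogonal to $a_1,a_3,\dots,a_{15}$.
\end{lemma}

\begin{proof}
As $L/W$ is torsion free, $W/R$ and $L/R$ have the same torsion. The group
$L/R$ is generated by the roots outside $J$, subject to the single relation
induced by \eqref{rel}. This relation is nonzero because $J$ is linearly
independent. The odd coefficients of \eqref{rel} are those of
$a_1,a_3,\dots,a_{15}$.
\end{proof}

\subsection{Fibrations with a $2$-torsion section}

The orthogonal complement $M$ of $a_1,a_3,\dots,a_{15}$ in $L$ consists of the
vectors
\[
[m,n;x]=(m,n;x_1,x_1,\dots,x_8,x_8),\qquad x\in\Z^8\cup(\Z+\tfrac12)^8 .
\]
For $v=[m,n;x]$ the condition $v^2=12$ reads
\begin{equation}\label{norm}
mn-\sum x_j^2=6 .
\end{equation}
The products of $v$ with the remaining simple roots are
\begin{gather*}
v\cdot b=n-2x_1,\qquad v\cdot a_{2j}=x_j-x_{j+1},\qquad v\cdot b'=2x_8,\\
p:=v\cdot c=m-n,\qquad q:=v\cdot c'=m+n-\sum x_j .
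\end{gather*}
So $v\in\mathcal C$ means $p,q\ge0$ and $\frac n2\ge x_1\ge\dots\ge x_8\ge0$.
The flip preserves $n$, exchanges $p$ and $q$, and replaces $x_j$ by
$\frac n2-x_{9-j}$.

\begin{theorem}\label{list}
Up to $\mathrm{Aut}(Y_k)$, there are $14$ elliptic fibrations with a
$2$-torsion section, given in Table \ref{tab}. They have $12$ frames up to
isometry: rows $1$ and $9$ share a frame, and so do rows $11$ and $14$.
\end{theorem}

In the table, exponents in $x$ denote repeated entries. The quotients are
determined in Sections 3 and 4. The last column gives the numbering of
\cite{BL}, for comparison only.

\begin{table}[ht]\footnotesize
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{|r|l|l|l|c|c|c|}
\hline
 & v=[m,n;x] & \text{Roots outside }J & R & \text{Torsion}
 & Y_k/i & \text{No.}\\ \hline
1 & [6,1;0^8] & c,b,c' & D_{16} & 2 & K_k & \#4\\
2 & [3,3;1^3,0^5] & b,a_6,c' & A_1A_5D_{10} & 2 & K_k & \#8\\
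3 & [4,3;1^6,0^2] & c,b,a_{12},c' & A_{11}D_4 & 2 & K_k & \#23\\ \hline
4 & [4,2;(\frac12)^8] & c,b,b',c' & A_{15} & 2 & K_k & \#17\\
5 & [4,4;(\frac32)^4,(\frac12)^4] & b,a_8,b' & A_1^2A_7^2 & 4 & K_k & \#26\\
\hline
6 & [4,4;2,1^6,0] & a_2,a_{14} & A_1^2A_2^2A_{11} & 6 & S_k & \#20\\
7 & [6,6;3^3,1^3,0^2] & a_6,a_{12} & E_7A_5D_5 & 2 & S_k & \#7\\
8 & [8,8;4^3,3,1,0^3] & a_6,a_8,a_{10} & E_7^2A_1^2 & 2 & S_k & \#9\\ \hline
9 & [3,2;0^8] & c,b,c' & D_{16} & 2 & K_k & \#4\\
10 & [4,2;1^2,0^6] & c,a_4,c' & D_4D_{12} & 2 & S_k & \#14\\
11 & [5,2;1^4,0^4] & c,a_8,c' & D_8^2 & 2 & K_k & \#16\\
12 & [4,4;2^2,1^2,0^4] & a_4,a_8,c' & D_5A_3D_8 & 2 & S_k & \#15\\
13 & [5,4;2^3,1^2,0^3] & c,a_6,a_{10},c' & A_3D_6^2 & 2 & K_k & \#24\\
14 & [7,6;3^4,0^4] & c,a_8,c' & D_8^2 & 2 & K_k & \#16\\ \hline
\end{array}
\]
\caption{The elliptic fibrations of $Y_k$ with a $2$-torsion section}
\label{tab}
\end{table}

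\begin{proof}
By Proposition \ref{bij} and Lemma \ref{tors}, we must solve \eqref{norm} in
$\mathcal C$ up to the flip. We have $n\ge1$, and in terms of $p$ and $q$ the
equations are
\begin{equation}\label{pos}
n(p+q)+\sum x_j(n-2x_j)=12,\qquad \sum x_j=2n+p-q .
\end{equation}
Every term of the first equation is nonnegative. The four cases below give the
four blocks of the table.

\smallskip
\emph{Case 1: $n$ is odd.} After a flip we may assume $x\in\Z^8$. Then
$n-2x_j\ge1$, so
\[
12\ge n(p+q)+\sum x_j=2n+(n+1)p+(n-1)q ,
\]
and $n\le5$. If $n=1$ then $x=0$, which is row 1. If $n=3$ then
$x_j\in\{0,1\}$ and equality holds. So $(p,q)=(0,3)$ or $(1,1)$, which are
rows 2 and 3. If $n=5$ then $p=q=0$, so $\sum x_j=10$ and $\sum x_j^2=19$.
This is impossible modulo $2$.

\smallskip
\emph{Case 2: $n$ is even and $x\notin\Z^8$.} Each of the eight terms
$x_j(n-2x_j)$ is at least $(n-1)/2$, so $n\le4$. For $n=2$ we get row 4. For
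$n=4$ we get $p=q=0$ and row 5.

\smallskip
In the remaining cases $n=2h$ and $x\in\Z^8$, so that
\[
h(p+q)+\sum x_j(h-x_j)=6,\qquad \sum x_j=4h+p-q .
\]
By \eqref{norm} the sum $\sum x_j$ is even, hence so is $p+q$. Call an entry
$x_j$ \emph{inner} if $0<x_j<h$. An inner entry contributes at least $h-1$ to
the first equation, and the other entries contribute $0$.

\smallskip
\emph{Case 3: $p=q=0$.} Inner entries exist and their sum is divisible by $h$.
So there are at least two, and $2\le h\le4$. They are $1^6$ if $h=2$; they are
$1^3$, or its flip $2^3$, if $h=3$; and they are $3,1$ if $h=4$. The equation
$\sum x_j=4h$ determines the other entries. We get rows 6, 7 and 8.

\smallskip
\emph{Case 4: $p+q\ge2$.} Here $h\le3$, and after a flip $p\le q$. If $h=1$
then $p+q=6$ and $\sum x_j=2p-2$, so $p=1,2,3$. These are rows 9, 10 and 11.
If $h=2$ then $p+q=2$ and there are two inner entries, giving rows 12 and 13.
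If $h=3$ then $p+q=2$ and no entry is inner. So $3$ divides $p-q$, giving
$p=q=1$ and row 14.

\smallskip
The lattices $R$ are read from the diagram, and the torsion from Lemma
\ref{tors}. Twelve different lattices $R$ occur. Only rows $1,9$ and rows
$11,14$ have the same $R$. Within each pair the values of $n$ differ, so the
$14$ orbits are distinct.

In rows 1 and 9 the vector $v$ lies in $U$, and the frame is
$\langle-12\rangle\oplus\Gamma_{16}(-1)$. For rows 11 and 14, let
$d=[1,2;1^4,0^4]$, of square $-4$. The rational reflection
$z\mapsto z+\frac12(z\cdot d)d$ exchanges the two vectors $v$. Both are
congruent to $d$ modulo $2L$, so $z\cdot d$ is even for $z$ in either frame.
Hence the reflection exchanges the two frames.
\end{proof}

\section{Nikulin involutions and Shioda-Inose structure}

\subsection{The two possible quotients}

Put $T'=U_0\oplus\Z\frac v2\simeq U\oplus\langle3\rangle$, with the Hodge
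structure inherited from $T$. Write $H^i$ for the invariant lattice of an
involution $i$.

\begin{lemma}\label{quot}
Let $i$ be a symplectic involution of $Y_k$. If $v\cdot H^i\subset2\Z$, the
transcendental lattice of $Y_k/i$ is Hodge isometric to $T'(2)$. Otherwise
$Y_k/i=K_k$ and $i$ is a Morrison-Nikulin involution.
\end{lemma}

\begin{proof}
Let $\varphi:Y_k\dashrightarrow Y_k/i$ be the quotient map. By
\cite[1.2 and Proposition 1.8]{GS}, we can write $H=U^3\oplus E_8(-1)^2$ so
that $i$ fixes $U^3$ and exchanges the last two summands. Moreover
$\varphi_*H\simeq U(2)^3\oplus E_8(-1)$ and $\varphi^*\varphi_*=1+i$. The
lattice $\varphi_*H$ is the whole orthogonal complement of the eight
exceptional curves, since both lattices have rank $14$ and discriminant group
of order $2^6$. In particular it contains $T_{Y_k/i}$.

Thus $\frac12\varphi^*$ maps $\varphi_*H$ bijectively onto $\frac12(1+i)H$,
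halving the form and respecting Hodge structures. The description of $i$ shows
that $\frac12(1+i)H$ is the dual lattice of $H^i$. Taking transcendental parts
gives
\[
T_{Y_k/i}\simeq T_i(2),\qquad
T_i=\{z\in T\otimes\Q:\ z\cdot H^i\subset\Z\}.
\]
Now $T\subset T_i\subset T^*\cap\frac12T=T'$, and $T$ has index $2$ in $T'$.
So $T_i=T'$ if $v\cdot H^i\subset2\Z$, and $T_i=T$ otherwise. In the latter
case $\varphi_*:T(2)\to T_{Y_k/i}$ is a Hodge isometry, and $Y_k/i=K_k$ by (b).
\end{proof}

\subsection{Van Geemen-Sarti involutions}

Identify the frame $W$ of a fibration with $(F^\perp\cap NS(Y_k))/\Z F$, so
that translations act on it. We first recall a standard fact.

\begin{lemma}\label{transl}
The translation by a section acts on $W$ as an element of the Weyl group
of $R$.
\end{lemma}

\begin{proof}
The translation preserves the summand $R_t$ of $R$ given by each reducible
fiber $\pi^{-1}(t)$. The group $W/R$ is $\mathrm{Pic}^0$ of the generic fiber.
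The component group $R_t^*/R_t$ is a quotient of $\mathrm{Pic}^0$ of the
generic fiber over the completed local field at $t$: one intersects the closure
of a divisor with the components. Translations act trivially on
$\mathrm{Pic}^0$, hence on $R^\perp\subset W$ and on each $R_t^*/R_t$. Finally,
an isometry of an irreducible $ADE$ lattice which is trivial on the
discriminant group belongs to the Weyl group.
\end{proof}

\begin{proposition}\label{crit}
Let $i$ be the translation by the $2$-torsion section of the fibration given
by $v=[m,n;x]\in\mathcal C$. Then $v\cdot H^i=v\cdot M$. This group is
contained in $2\Z$ if and only if $m$ and $n$ are even and $x\in\Z^8$.
\end{proposition}

\begin{proof}
We construct an involution $\sigma$ of $H$, modelled on the translation of a
fibration with eight fibers $I_2$ \cite[Section 4]{GS}. We then conjugate it
to an automorphism, as in \cite{N2}, and check that this automorphism is $i$.

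Put $r_j=a_{2j-1}$ for $1\le j\le8$, and $w=\frac12\sum r_j\in W$. Let $\sigma$
be the product of the reflections in the eight orthogonal vectors
$r_j-\frac12F$. Explicitly,
\[
\sigma(z)=z+\sum(z\cdot r_j)\,r_j-(z\cdot F)\,w+(2\,z\cdot F-z\cdot w)\,F .
\]
So $\sigma$ preserves $H$, and it fixes $F$ and every element of $T$. A vector
$\sum\lambda_j(r_j-\frac12F)$ lies in $H$ only if
$\lambda\in\Z^8\cup(\Z+\frac12)^8$ and $\sum\lambda_j$ is even, that is,
$\lambda\in E_8$. Its square $-2\sum\lambda_j^2$ is then divisible by $4$.
Hence no root is anti-invariant under $\sigma$.

The roots of $NS(Y_k)$ orthogonal to $F$ cut the affine space
$\{D\in NS(Y_k)\otimes\Q: D\cdot F=1\}$ into alcoves. As none of these roots
is anti-invariant, $\sigma$ fixes a point $D$ lying on no wall. The affine
Weyl group, generated by the reflections in these roots, is transitive on the
alcoves. So for some element $g$ of this group, $gD$ has positive degree on
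all fiber components. By (c), the isometry $g\sigma g^{-1}$ fixes an ample
class. It therefore comes from an involution $\iota$ of $Y_k$.

Since $\iota$ preserves $F$, the curve $\iota(O)$ is a section. Let $\tau$ be
the translation by it. The automorphism $\tau^{-1}\iota$ is trivial on $T$,
fixes $F$ and $O$, and permutes the basis of $R$ given by (c). It acts on $W$
through the Weyl group of $R$, because $\sigma$, $g$ and $\tau$ do (Lemma
\ref{transl}). So it is trivial on $W$, hence on $H$. Thus $\iota=\tau$ is a
translation of order $2$, and $\iota=i$ by Lemma \ref{tors}. As $g$ fixes $v$,
we get $v\cdot H^i=v\cdot H^\sigma$.

Clearly $M\subset H^\sigma$. Conversely, let $z\in H^\sigma$ have component
$l$ in $L$. The eight integers $l\cdot r_j$ all equal $e=\frac12\,z\cdot F$.
Since $w\cdot r_j=-1$, we have $l+ew\in M$, and $v\cdot z=v\cdot(l+ew)$. This
proves $v\cdot H^i=v\cdot M$.

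Finally, $v\cdot M$ is generated by $m$, $n$, the numbers $2x_j$ and
$\sum x_j$. If $m$, $n$ and the $2x_j$ are even, so is $\sum x_j$ by
\eqref{norm}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The surface $S_k$ and its lattices}

In Table \ref{tab}, the parity condition of Proposition \ref{crit} holds
exactly in rows 6, 7, 8, 10 and 12. By Lemma \ref{quot}, these rows give a
$K3$ surface with transcendental Hodge lattice $T'(2)$. It is unique by (b),
and we call it $S_k$. The other nine rows, which have seven frames, give
Morrison-Nikulin involutions. This proves (4), and Lemma \ref{quot} gives the
alternative in (1).

Let $u=v/2$, and let $f_1,f_2$ be a standard basis of $U_0$. The vectors
\[
u+2f_1-f_2,\qquad u+f_1-f_2,\qquad u+3f_1
\]
form an orthogonal basis of $T'$, with squares $-1$, $1$ and $3$. Hence
$T_{S_k}=\langle-2\rangle\oplus\langle2\rangle\oplus\langle6\rangle$.

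By (b), $NS(S_k)$ is the orthogonal complement of any primitive embedding of
this lattice in $U^3\oplus E_8(-1)^2$. As in \cite{BL}, place
$\langle-2\rangle$ in a copy of $E_8(-1)$, and $\langle2\rangle$ and
$\langle6\rangle$ in two copies of $U$. The complements are $E_7(-1)$,
$\langle-2\rangle$ and $\langle-6\rangle$, which gives the stated lattice.

The Kummer surface of an abelian surface $A$ has transcendental lattice
$T_A(2)$ \cite{M}, in which all squares are divisible by $4$. So $S_k$ is not
a Kummer surface, and (1) is proved.

\subsection{Genus one fibrations of $K_k$}

Let $S$ be a $K3$ surface with an elliptic fibration. Ogg-Shafarevich theory
identifies its Tate-Shafarevich group with
$\mathrm{Br}(S)=\mathrm{Hom}(T_S,\Q/\Z)$. A nonzero element $\chi$ defines a
$K3$ surface with a genus one fibration without section, whose Jacobian is the
given fibration. The transcendental lattice of this surface is Hodge isometric
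to $\ker\chi$ (see \cite[Sections 2.3 and 4]{MS}).

The surface $S_k$ has elliptic fibrations, by (d). Choose any of them, and let
$\chi$ be the character of $T'(2)$ with kernel $T(2)$. The resulting surface
is $K_k$ by (b). This proves (3).

\subsection{The surface $S_k$ as a Hessian}\label{hess}

Consider the plane cubic
\[
C_\mu:\quad (X+Y+Z)\Big(\frac1X+\frac1Y+\frac1Z\Big)=\mu+1 .
\]
The substitution $x=4-4\mu Z/(X+Y)$, $y=\mu x(X-Y)/(X+Y)$ transforms it into
\[
y^2=x^3+A(\mu)x^2+B(\mu)x,\qquad A=\mu^2-4\mu-8,\quad B=16(\mu+1).
\]
The quotient by the point $(0,0)$ is $y^2=x^3-2Ax^2+(A^2-4B)x$
\cite[III.4.5]{Si}. Here $A^2-4B=\mu^3(\mu-8)$, and
\[
A(-8/\mu)=(2/\mu)^2(-2A),\qquad B(-8/\mu)=(2/\mu)^4(A^2-4B).
\]
So the quotient is isomorphic to $C_{-8/\mu}$ over $\Q(\mu)$.

On $Y_k$, the function $t=X+Y+Z$ defines a fibration with generic fiber
$C_\mu$, where $\mu+1=t(k-t)$. The cyclic permutation of $X,Y,Z$ has no fixed
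point on this fiber, so it is a translation of order $3$. The fibration is
therefore the one in row 6. Consequently $S_k$ is the elliptic surface with
generic fiber $C_{8/(t^2-kt+1)}$.

Choose $\alpha,\beta$ with $\alpha+\beta=1$ and $\alpha\beta=8/(k^2-4)$.
Consider the cubic surface in Sylvester form
\[
\Sigma_k:\quad
\xi_0^3+\xi_1^3+\xi_2^3+\frac{\xi_3^3}{\alpha^2}+\frac{\xi_4^3}{\beta^2}=0,
\qquad \xi_0+\dots+\xi_4=0 .
\]
By \cite[1.5]{DG}, its Hessian is given in the same hyperplane by
\[
\frac1{\xi_0}+\frac1{\xi_1}+\frac1{\xi_2}
+\frac{\alpha^2}{\xi_3}+\frac{\beta^2}{\xi_4}=0 .
\]
The linear equation fixes the relative scale of $(\xi_0,\xi_1,\xi_2)$ and
$(\xi_3,\xi_4)$. So the Hessian is birational to the following surface in
$\mathbb P^2\times\mathbb P^1$:
\begin{align*}
(\xi_0+\xi_1+\xi_2)\Big(\frac1{\xi_0}+\frac1{\xi_1}+\frac1{\xi_2}\Big)
&=(\xi_3+\xi_4)\Big(\frac{\alpha^2}{\xi_3}+\frac{\beta^2}{\xi_4}\Big)\\
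&=1+\frac{(\beta\xi_3-\alpha\xi_4)^2}{\xi_3\xi_4}.
\end{align*}
For $(\xi_3:\xi_4)=(\alpha(t-s):\beta(t-1/s))$ the right-hand side is
$1+8/(t^2-kt+1)$. Hence the Hessian $K3$ surface of $\Sigma_k$ is $S_k$.

The singular points of $\Sigma_k$ are the points
$\xi=(\pm1:\pm1:\pm1:\alpha:\pm\beta)$ with coordinate sum $0$. Each is a
node, because its tangent cone $\sum\eta_j^2/\xi_j=\sum\eta_j=0$ has rank $3$.
Three of them have $\xi_4=\beta$. A further one would require
$(\alpha-\beta)^2=1-32/(k^2-4)$ to be $1$ or $9$, that is,
$\{\alpha,\beta\}=\{2,-1\}$. Then $\Sigma_k$ would be Cayley's cubic, whose
Hessian has Picard number $20$ \cite[3.1 and 3.2]{DG}, whereas $S_k$ has
Picard number $19$. So $\Sigma_k$ has exactly three nodes.

A cubic form with nodes at three coordinate points has degree one in each of
three variables. A general such form reduces to
$\eta_1\eta_2\eta_3+\eta_0^2(\eta_1+\eta_2+\eta_3)+\nu\eta_0^3$, so these
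cubics form an irreducible family with one modulus. By the uniqueness of the
Sylvester form \cite[1.1]{DG}, the modulus of $\Sigma_k$ varies with $k$. This
proves (2) and completes the proof of Theorem \ref{main}. \qed

\end{document}
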